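\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage[margin=2.3cm]{geometry}
\usepackage{tikz}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title[Cubulating the sphere with columns]{Cubulating the sphere with quadratically many facets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short explicit proof of the theorem of Avvakumov and Hubard that, for fixed $d\geq 3$, the $d$-sphere has cubulations with at most $n$ vertices and $\Omega(n^{5/4})$ facets.

The proof yields $\Omega(n^2)$ facets, the largest possible order of growth. It consists of gluing columns of cubes to one another with a shear, and needs neither surfaces of high genus nor a meshing theorem.
\end{abstract}

\maketitle

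\section{Introduction.}

The upper bound theorem \cite{stanley} tells us exactly how many facets a triangulated sphere with $n$ vertices can have. This note concerns the same question for spheres built from cubes. A \emph{cube complex} is a finite union of topological cubes in which any two cubes meet in a common, possibly empty, face. If it is homeomorphic to a space $X$, it is called a \emph{cubulation} of $X$, and its top-dimensional cubes are called \emph{facets}.

Babson, Billera and Chan \cite{bbc} constructed neighborly cubical spheres, and Joswig and Ziegler \cite{jz} constructed neighborly cubical polytopes. In a fixed dimension these have about $n$ times a power of $\log n$ facets. Kalai conjectured that no cubical sphere with the same number of vertices has more faces \cite[Conjecture 4.2]{bbc}. After a counterexample with $64$ vertices in \cite{jz}, Avvakumov and Hubard \cite[Theorem 1.1]{ah} showed that the conjecture fails by a polynomial factor: for $d\geq 3$ and $n\geq 2^{d+1}$ there is a cubulation of $S^d$ with at most $n$ vertices and at least $c(d)\cdot n^{5/4}$ facets, where $c(d)>0$.

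Their proof builds a cubulated surface of high genus with quadratically many squares, multiplies it by a long path, and closes the product up with two handlebodies. Cubulating the handlebodies takes a short homology basis, several rounds of subdivision, and Eppstein's theorem \cite{eppstein} on extending cubulations of $S^2$ to the ball. The same scheme of a thickened surface between handlebodies was used earlier for non-cubical spheres by Eppstein, Kuperberg and Ziegler \cite{ekz} and by Pfeifle and Ziegler \cite{pz}. The $\Omega(n^{5/4})$ non-simplicial facets of \cite{pz} were raised to $\Omega(n^2)$ by Nevo, Santos and Wilson \cite{nsw}, using bipyramids. For cubes we know of no other proof of the bound in \cite{ah}, and of no better bound. We prove the following stronger statement directly.

\begin{theorem}
\label{theorem:main}
Let $d\geq 3$ and $n\geq 2^{d+1}$. Then $S^d$ has a cubulation with at most $n$ vertices and at least $n^2/(169\cdot 4^d)$ facets.
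\end{theorem}

Everything happens in a $3$-ball. Start with a tall column of cubes. Glue a slightly shorter column to it along two opposite sides, sliding one of these sides upwards by a few units. This adds many cubes and no vertices. It also creates a handle, which we fill with a plug of bounded size. Now repeat with the two free sides of the new column. The slides alternate between $4$ and $12$ units, so that the four vertical edges of the column drift apart at four different speeds. This is what makes the cubes intersect properly.

The exponent $2$ cannot be improved. As observed in \cite{ah}, a pair of opposite vertices determines a facet, so there are at most $n(n-1)/2^d$ facets. The same paper asks for a subquadratic upper bound, and Theorem~\ref{theorem:main} shows that none exists for general cubulations of the sphere. We make no claim about convex polytopes.

\subsection*{Acknowledgments} Two auxiliary devices are taken from \cite{ah}: raising the dimension by multiplying a ball by a segment, and insetting a ring of squares to force proper intersections. The latter is a form of the buffer layers used in hexahedral meshing \cite{eppstein}. Growing a mesh by gluing cubes along disks is also a standard idea, see \cite{bee}.

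\section{Proof of the main result.}

The main construction, carried out in Section~\ref{section:ball}, gives the following ball.

\begin{lemma}
\label{lemma:ball}
For every integer $m\geq 1$ the $3$-ball has a cubulation with at most $104m$ vertices and at least $16m^2$ cubes.
\end{lemma}

\subsection{Proof of Theorem~\ref{theorem:main} assuming Lemma~\ref{lemma:ball}.}

Put $N=104\cdot 2^{d-2}$. We need at least $4n^2/N^2=n^2/(169\cdot 4^d)$ facets. If $n<N$, this number is less than $4$, and the boundary of the $(d+1)$-cube will do.

Otherwise let $m=\lfloor n/N\rfloor\geq n/(2N)$, and let $B$ be the ball from Lemma~\ref{lemma:ball}. The product $B\times[0,1]^{d-2}$ is a cubulated $(d+1)$-ball with at most $Nm\leq n$ vertices. Its boundary is a cubulation of $S^d$. This boundary contains $B\times\{0\}\times[0,1]^{d-3}$, so it has at least $16m^2\geq 4n^2/N^2$ facets. \qed

\subsection{Required lemmas.}

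We use two standard facts.

\begin{lemma}
\label{lemma:glue}
Suppose that two $3$-balls intersect in a disk $U$ lying in the boundary of each. Then their union is a $3$-ball, whose boundary is the union of the two boundaries with the interior of $U$ removed.
\end{lemma}

\begin{proof}
Identify $U$ with the equatorial disk of a round ball. By the planar Schoenflies theorem and coning, this identification extends to homeomorphisms of the two given balls onto the upper and the lower half-ball.
\end{proof}

\begin{lemma}
\label{lemma:disk}
For every even $\ell\geq 4$ there is a cubulated disk $D_\ell$ with $\ell$ boundary vertices and $\ell$ interior vertices, in which every square meets $\partial D_\ell$ in a single edge or not at all.
\end{lemma}

\begin{proof}
Cut a regular $\ell$-gon into quadrilaterals by the diagonals parallel to one of its sides, and surround it by a ring of $\ell$ squares, one on each side.
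\end{proof}

\section{Proof of Lemma~\ref{lemma:ball}.}
\label{section:ball}

{\bf Construction of the columns.}
For $j=0,1,\ldots,2m-1$ put
\[
a_j=4\lceil j/2\rceil,\qquad b_j=12\lfloor j/2\rfloor,\qquad h_j=16m-a_j-b_j>0 .
\]
The \emph{column} $K_j$ is a copy of $[0,1]^2\times[0,h_j]$, divided into $h_j$ unit cubes. We write its points as $(x,y,z)_j$. Its boundary consists of a \emph{bottom} $z=0$, a \emph{top} $z=h_j$, two \emph{$x$-sides} $x=0,1$, and two \emph{$y$-sides} $y=0,1$.

For $j=1,\ldots,2m-1$ in turn, glue two opposite sides of $K_j$ into the corresponding sides of $K_{j-1}$ by the rule
\begin{align*}
(x,y,z)_j&=(x,y,z+4x)_{j-1} &&\text{for } x\in\{0,1\}, &&\text{if $j$ is odd},\\
(x,y,z)_j&=(x,y,z+12y)_{j-1} &&\text{for } y\in\{0,1\}, &&\text{if $j$ is even}.
\end{align*}
The sides fit, because $h_{j-1}-h_j$ is $4$ in the first case and $12$ in the second. Call the resulting space $K$. Each column is embedded in $K$, and meets the earlier columns exactly in its two glued sides.

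We call the four long vertical edges $\{(x,y)\}\times[0,h_0]$ of $K_0$, where $x,y\in\{0,1\}$, the \emph{rails}. Composing the gluing maps gives
\begin{equation}
\label{eq:rails}
(x,y,z)_j=(x,y,z+a_jx+b_jy)_0\qquad\text{for } x,y\in\{0,1\}.
\end{equation}
In particular, every vertex of $K$ is a vertex of $K_0$.

\medskip
{\bf Checking that $K$ is a cube complex.}
Two cubes of the same column meet in a common face. So let $i<j$, let $C$ be the cube of $K_i$ with $t\leq z\leq t+1$, and let $C'$ be the cube of $K_j$ with $t'\leq z\leq t'+1$.

Case $1$: $j=i+1$. The cubes can meet only in the two sides of $K_i$ to which $K_j$ is glued, and each cube has one square in each of these sides. In one side the two squares start at heights $t$ and $t'$. In the other they start at heights $t$ and $t'+s$, where $s$ is $4$ or $12$. Since $s>2$, the cubes meet in at most one of the two sides. There they share a square or an edge.

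Case $2$: $j\geq i+2$. A common point of $K_i$ and $K_j$ lies both in an $x$-side and in a $y$-side of $K_{j-1}$, because one pair of its sides is used to glue on $K_j$ and the other pair is its intersection with the earlier columns. Hence $C\cap C'$ lies in the rails.

Put $a=a_j-a_i$ and $b=b_j-b_i$. Then $a=4p$ and $b=12q$, where $p$ and $q$ count the odd and the even numbers among $i+1,\ldots,j$. We have $q\geq 1$ and $1\leq p\leq q+1<3q$, so
\[
0<a<b<a+b
\]
are four distinct multiples of $4$. By \eqref{eq:rails}, the cubes meet on the rail over $(x,y)$ only if
\[
|t'-t+ax+by|\leq 1 .
\]
This holds for at most one rail. Each cube meets that rail in one edge, so $C\cap C'$ is empty, a common vertex, or a common edge.

\medskip
{\bf Construction of the plugs.}
For each $j\geq 1$ we single out a ring of squares $R_j\subset K_{j-1}\cup K_j$.
\begin{itemize}
\item For odd $j$, it consists of the bottom of $K_{j-1}$, the lowest $4$ squares of the side $x=1$ of $K_{j-1}$, and the bottom of $K_j$. This is the product of a $6$-cycle with the segment $0\leq y\leq 1$, see Figure~\ref{figure:step}.
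\item For even $j$, it consists of the top of $K_{j-1}$, the highest $12$ squares of the side $y=0$ of $K_{j-1}$, and the top of $K_j$. This is the product of a $14$-cycle with the segment $0\leq x\leq 1$.
\end{itemize}
The \emph{plug} $P_j$ is a copy of $D_\ell\times[0,1]$, where $D_\ell$ comes from Lemma~\ref{lemma:disk} with $\ell=6$ or $\ell=14$, respectively. Attach it to $K$ by identifying $\partial D_\ell\times[0,1]$ with $R_j$. Let $B$ be the union of $K$ and all the plugs.

By Lemma~\ref{lemma:disk}, a cube of a plug meets $K$ in a single square or not at all. If two cubes $C,C'$ of $B$ do not belong to the same plug, then $C\cap C'=(C\cap K)\cap(C'\cap K)$ is empty or is the intersection of two cells of $K$. In either case it is a common face. Each plug is itself a cube complex, so $B$ is a cube complex.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[x=2cm,y=0.4cm]
\foreach \z in {0,...,10} {\draw (0,\z)--(1,\z); \fill (0,\z) circle (2pt); \fill (1,\z) circle (2pt);}
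\draw (0,0)--(0,10);
\draw[line width=2pt] (0,6)--(0,0)--(1,0)--(1,10);
\node at (0.5,-1.4) {$K_{j-1}$};
\node[left] at (-0.05,3) {$x=0$};
\node[right] at (1.05,3) {$x=1$};
\begin{scope}[xshift=6cm]
\fill[gray!35] (0,0)--(1,0)--(1,4)--cycle;
\foreach \z in {0,...,6} {\draw (0,\z)--(1,\z+4); \fill (0,\z) circle (2pt);}
\foreach \z in {0,...,10} {\fill (1,\z) circle (2pt);}
\draw[line width=2pt] (0,6)--(0,0)--(1,0)--(1,10);
\node at (0.72,1.2) {$P_j$};
\node at (0.5,-1.4) {$K_j\cup P_j$};
\end{scope}
\end{tikzpicture}
\caption{An odd step, in a cross-section with $y$ constant. The two pieces are glued along the bold path, which is the cross-section of the disk $U$. The shaded region is a copy of $D_6$.}
\label{figure:step}
\end{figure}

\medskip
{\bf Checking that $B$ is a ball.}
Let $B_0=K_0$ and $B_j=B_{j-1}\cup K_j\cup P_j$, so that $B=B_{2m-1}$. We show by induction that $B_j$ is a ball whose boundary contains
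\begin{itemize}
\item the $x$-sides and the bottom of $K_j$, if $j$ is even;
\item the $y$-sides and the top of $K_j$, if $j$ is odd.
\end{itemize}
This is clear for $j=0$.

Let $j$ be odd. The plug $P_j$ meets $K_j$ in the bottom of $K_j$, so $K_j\cup P_j$ is a ball by Lemma~\ref{lemma:glue}. Its intersection $U$ with $B_{j-1}$ is the union of the side $x=0$ of $K_j$, the bottom of $K_{j-1}$, and the whole side $x=1$ of $K_{j-1}$. Thus $U$ is the product of a path with a segment, that is, a disk. It lies in the boundary of $K_j\cup P_j$ by construction, and in the boundary of $B_{j-1}$ by induction. By Lemma~\ref{lemma:glue}, $B_j$ is a ball. The $y$-sides and the top of $K_j$ have no square in $U$ or in $P_j$, so they lie in $\partial B_j$.

For even $j$ the argument is the same. Now $P_j$ meets $K_j$ in the top of $K_j$, and the disk $U$ is the union of the side $y=1$ of $K_j$, the top of $K_{j-1}$, and the whole side $y=0$ of $K_{j-1}$. The $x$-sides and the bottom of $K_j$ remain in the boundary.

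\medskip
{\bf Counting vertices and cubes.}
The complex $K$ has $4(16m+1)$ vertices. Each of the $m$ odd plugs adds $12$ vertices, and each of the $m-1$ even plugs adds $28$. So $B$ has $104m-24$ vertices. Since $a_j+b_j\leq 8j$, the number of cubes in the columns alone is
\[
\sum_{j=0}^{2m-1}h_j\;\geq\;\sum_{j=0}^{2m-1}(16m-8j)\;=\;8m(2m+1)\;\geq\;16m^2 .
\]
This proves Lemma~\ref{lemma:ball}, and with it Theorem~\ref{theorem:main}. \qed

\end{document}
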